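\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,bm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\id}{\mathrm{id}}
\renewcommand{\hat}{\widehat}
\allowdisplaybreaks

\begin{document}

\title[]{Exact mixing and moment conditions for local polynomial trend regression on $\mathbb{R}^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when local polynomial estimators of a spatial trend, observed at random sites in $\R^d$, are asymptotically normal. Let the error field be stationary with integrable covariance and $q\ge2$ moments, and let its strong mixing coefficient for sets of size $b$ at distance $a$ be $O(a^{-r}b^{s})$. We prove that the central limit theorem of Kurisu and Matsuda holds for every such field if and only if $r>ds$ and $q\ge 2r/(r-d\min\{s,1\})$. Sufficiency requires no relation between the bandwidths and the mixing rate. It covers boundary points and every sampling intensity, and it yields confidence intervals. Necessity follows from two counterexamples with compactly supported covariance functions.
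\end{abstract}

\keywords{central limit theorem, irregularly spaced spatial data, local polynomial regression, strong mixing\\ \indent
\textit{MSC2020 subject classifications}: 62M30, 62G20, 60F05, 60G60}

\maketitle

\section{Introduction}

The aim of this paper is to find the exact dependence and moment conditions under which local polynomial (LP) estimators of a spatial trend are asymptotically normal. We work in the model of Kurisu and Matsuda \cite{KM}, where a smooth trend is observed at random sites of an expanding region, perturbed by a stationary field $e$ and by measurement errors. Their main result \cite[Theorem 4.1]{KM} is a central limit theorem (CLT) for LP estimators of any order. It assumes at least five moments, and four conditions that link the mixing coefficients and the bandwidths to two auxiliary sequences of block lengths.

Let $\alpha(a;b)$ be the strong mixing coefficient of $e$ for two sets of size $b$ at distance $a$. A standard hypothesis in spatial statistics is
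\begin{equation}\label{mix}
\alpha(a;b)\le C_0\,a^{-r}b^{s},\qquad a>0,\ b\ge1,
\end{equation}
where $r>0$ and $s\ge0$. Fix $q\in[2,\infty)$, and consider the stationary fields with integrable covariance that satisfy \eqref{mix} and $E|e(\bm0)|^q<\infty$. We show that the CLT holds throughout this class if and only if
\begin{equation}\label{sharp}
r>ds\qquad\text{and}\qquad q\ge q_*:=\frac{2r}{r-d\min\{s,1\}}.
\end{equation}

There are three contributions. First, Theorem \ref{thm:clt} proves the CLT under \eqref{sharp}, including the endpoint $q=q_*$. The measurement errors need only a finite variance. The shrinking bandwidths need only make the sides of the smoothing window, and the expected number of sites in it, tend to infinity. Second, Theorem \ref{thm:sharp} gives counterexamples at every $(r,s,q)$ outside \eqref{sharp}. Third, Corollary \ref{cor:ci} gives confidence intervals with no further assumption on the dependence.

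\subsection*{Connections to the literature}
The table compares sufficient conditions on $r$ for $q>2$. The size of a set is understood as in Remark \ref{rem:size} below.
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{lll}
\hline
Result & Condition & $d=2$, $s=1$, $q=6$\\
\hline
Kurisu and Matsuda \cite{KM} & $q>4$, $r/d>\max\{\frac{2q}{q-4},\,s+\frac{2q}{q-2}\}$ & $r>12$\\
Lahiri and Zhu \cite{LZ} & $r/d>\max\{1+4s,\,\frac{q}{q-2}\}$ & $r>10$\\
Gorodetskii, see \cite{KS} & $r/d>s+\frac{q}{q-2}$ & $r>5$\\
Theorem \ref{thm:clt} & $r/d>s$, $r/d\ge\min\{s,1\}\frac{q}{q-2}$ & $r\ge3$\\
\hline
\end{tabular}
\end{center}
The first row is part of the conditions worked out in the supplement of \cite{KM}. The second is Theorem 1 of \cite{LZ}, which builds on Lahiri \cite{La}; it allows more general weights and holds for almost every design. The third is a CLT for integrals of the field, in the form stated by Kampf and Spodarev \cite[Section 3]{KS}. It assumes mixing only for sets separated by a strip, and for $s\ge1$ our proof also uses only such sets. Series estimators in the present model are studied in \cite{KM2}. We are not aware of an earlier necessary and sufficient condition on $(r,s,q)$, even for unweighted integrals.

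The CLTs of Bolthausen \cite{Bo} and Dedecker \cite{De} involve the dependence between one site and an infinite set, which \eqref{mix} does not control when $s>0$. The case $s=0$ belongs to the rate-free theory of Bradley \cite{Br92,Br93}. For critical mixing rates of sequences, see Merlev\`ede and Peligrad \cite{MP}.

The main step of our proof bounds the probability that the integrals of $e$ over two distant boxes are both large. A large integral can be detected from a few randomly chosen points, so \eqref{mix} can be applied with $b$ far smaller than the volume of the boxes. We combine this with known ideas: Bradley's distant translates \cite{Br93} and random signs \cite{Br92}, the dyadic induction for moments used by Ibragimov \cite{Ib}, and Denker's reduction of the CLT to uniform integrability \cite{Dk}. Our sparse counterexample is in the spirit of Herrndorf \cite{He}. The other one imitates a Gaussian field up to a given order, much as the sequence of Bradley and Pruss \cite{BP} imitates independence.

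Section \ref{sec:set} describes the setting and Section \ref{sec:lp} the estimators. Section \ref{sec:main} states the results, which are proved in Appendices \ref{app:A} and \ref{app:B}.

\subsection{Notation}
Distances in $\R^d$ are taken in the maximum norm, and $|B|$ is the volume of $B$. A box is a product of $d$ bounded intervals of positive length. The operations $\bm x\circ\bm y$ and $\bm x/\bm y$ act coordinatewise. We write $\|\cdot\|_q$ for the $L^q$ norm of a function or a random variable, and $(f_1\star f_2)(\bm x)=\int f_1(\bm y)f_2(\bm y+\bm x)d\bm y$. For a multi-index $\bm j$, the symbols $|\bm j|$, $\bm j!$, $\bm u^{\bm j}$ and $\partial^{\bm j}$ have their usual meanings. For complex variables, $\Cov(\xi_1,\xi_2)=E\xi_1\xi_2-E\xi_1E\xi_2$.

\section{Settings}\label{sec:set}

\subsection{Model}
Let $R_0=[-1/2,1/2]^d$, $\bm A_n=(A_{n,1},\dots,A_{n,d})\in(0,\infty)^d$ and $A_n=\prod_jA_{n,j}$. At sites $\bm X_i=\bm A_n\circ\bm Z_i$ with $\bm Z_i\in R_0$, we observe
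\[
Y_i=m(\bm Z_i)+\eta(\bm Z_i)e(\bm X_i)+\sigma_\varepsilon(\bm Z_i)\varepsilon_i,\qquad i=1,\dots,n.
\]
Fix $\bm z\in R_0$, possibly on the boundary. Neighborhoods of $\bm z$ are relative to $R_0$.

\begin{assumption}\label{as:model}
In a neighborhood of $\bm z$, the trend $m$ is of class $C^{p+1}$ and $\eta,\sigma_\varepsilon$ are continuous, with $\eta(\bm z)>0$. The $\varepsilon_i$ are i.i.d.\ with mean $0$ and variance $1$.
\end{assumption}

\subsection{Sampling design}
The sites follow the stochastic design of \cite{La}.

\begin{assumption}\label{as:design}
The $\bm Z_i$ are i.i.d.\ with a density $g$ on $R_0$ that is continuous and positive near $\bm z$. The families $\{\bm Z_i\}$, $\{\varepsilon_i\}$ and $\{e(\bm x)\}$ are independent.
\end{assumption}

\subsection{Dependence structure}
For $T\subset\R^d$ let $\mathcal F(T)=\sigma(e(\bm x):\bm x\in T)$, and put
\[
\bar\alpha(T_1,T_2)=\sup\{|P(\mathcal E_1\cap\mathcal E_2)-P(\mathcal E_1)P(\mathcal E_2)|:\mathcal E_i\in\mathcal F(T_i)\}.
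\]
Define $\alpha(a;b)$ as the supremum of $\bar\alpha(T_1,T_2)$ over sets at distance at least $a$ that have at most $b$ points each.

\begin{assumption}\label{as:field}
The field $e$ is jointly measurable and strictly stationary, with mean $0$ and variance $1$. Its covariance $\sigma_e(\bm x)=E[e(\bm0)e(\bm x)]$ is integrable.
\end{assumption}

\begin{assumption}\label{as:mix}
One of the following holds.
\begin{itemize}
\item[(a)] The bound \eqref{mix} holds with $s>0$ and $r>ds$, and $E|e(\bm0)|^{q_*}<\infty$.
\item[(b)] $\alpha^*(a):=\sup_b\alpha(a;b)\to0$ as $a\to\infty$.
\end{itemize}
\end{assumption}

Case (b) contains \eqref{mix} with $s=0$, for which $q_*=2$.

\begin{remark}[The size of a set]\label{rem:size}
In \cite{KM,LZ} the sets $T_i$ are finite unions of cubes of total volume at most $b$. If the cubes have sides at least one, then \eqref{mix} for that coefficient implies \eqref{mix} for ours, and our counterexamples satisfy both versions. If arbitrarily small cubes are allowed, every finite set can be covered with total volume one. The hypothesis $\alpha(a;b)\le\alpha_1(a)\varpi_1(b)$ with $\alpha_1\to0$ made in \cite{KM} then implies case (b). On that reading, Theorem \ref{thm:clt} removes Assumptions 2.3(iii) and 4.1(v) of \cite{KM} altogether and needs only second moments.
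\end{remark}

\section{Local polynomial regression of order $p$}\label{sec:lp}

Let $\bm h=(h_1,\dots,h_d)$ be bandwidths, and put $\bar h=\max_jh_j$, $n_h=nh_1\cdots h_d$ and $\bm U_i=(\bm Z_i-\bm z)/\bm h$. Let $\Pi(\bm u)=(\bm u^{\bm j})_{|\bm j|\le p}$ and $H=\mathrm{diag}(\Pi(\bm h))$. The LP estimator of $\bm\beta=(\partial^{\bm j}m(\bm z)/\bm j!)_{|\bm j|\le p}$ with kernel $K$ is given by
\[
H\hat{\bm\beta}=S_n^{-1}\frac1{n_h}\sum_{i=1}^nK(\bm U_i)\Pi(\bm U_i)Y_i,\qquad
S_n=\frac1{n_h}\sum_{i=1}^nK(\bm U_i)\Pi(\bm U_i)\Pi(\bm U_i)'.
\]
We set $\hat{\bm\beta}=\bm0$ if $S_n$ is singular. Let $\mathcal C=\{\bm u:\bm z+t\bm u\in R_0\text{ for some }t>0\}$, which is $\R^d$ for interior $\bm z$, and define
\[
S=\int_{\mathcal C}\Pi\Pi'K,\qquad \mathcal K=\int_{\mathcal C}\Pi\Pi'K^2,\qquad \Sigma=S^{-1}\mathcal KS^{-1}.
\]

\begin{assumption}\label{as:kernel}
The kernel $K$ is bounded, measurable and compactly supported, and $S$ is nonsingular.
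\end{assumption}

Call a function a \emph{weight} if it is bounded, measurable and zero outside a bounded subset of $\mathcal C$. Since $\bm U_i\in\mathcal C$, we may assume that $K$ is a weight.

\section{Main results}\label{sec:main}

\subsection{Asymptotic normality of local polynomial estimators}
The smoothing window has sides proportional to $L_{n,j}=A_{n,j}h_j$. Put $\bm L_n=(L_{n,j})_{j\le d}$ and
\[
N_n=\prod_jL_{n,j},\qquad \lambda_n=\frac{A_n}{n+A_n},\qquad \omega_n=\sqrt{\lambda_nn_h}=\sqrt{(1-\lambda_n)N_n}.
\]

\begin{assumption}\label{as:band}
As $n\to\infty$, we have $\bar h\to0$, $\min_jL_{n,j}\to\infty$, $n_h\to\infty$ and $\lambda_n\to\lambda\in[0,1]$.
\end{assumption}

With $\bm X=(\bm X_1,\dots,\bm X_n)$, define the conditional bias and the normalized error by
\[
\bm\Delta_n=H(E[\hat{\bm\beta}\mid\bm X]-\bm\beta),\qquad \bm\Theta_n=\omega_n\{H(\hat{\bm\beta}-\bm\beta)-\bm\Delta_n\}.
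\]
The limiting variance has the two components
\[
v_1=\lambda\,\frac{\eta^2(\bm z)+\sigma_\varepsilon^2(\bm z)}{g(\bm z)},\qquad v_2=(1-\lambda)\eta^2(\bm z)\int\sigma_e .
\]

\begin{theorem}[Asymptotic normality]\label{thm:clt}
Under Assumptions \ref{as:model}--\ref{as:mix}, \ref{as:kernel} and \ref{as:band},
\begin{equation}\label{clt}
\bm\Theta_n\stackrel{d}{\to}N(\bm0,(v_1+v_2)\Sigma).
\end{equation}
The conditional law of $\bm\Theta_n$ given $\bm X$ converges in probability to the same limit. Moreover,
\begin{equation}\label{bias}
\bm\Delta_n=S^{-1}\sum_{|\bm j|=p+1}\frac{\partial^{\bm j}m(\bm z)}{\bm j!}\bm h^{\bm j}\int_{\mathcal C}\bm u^{\bm j}\Pi(\bm u)K(\bm u)d\bm u+o_p(\bar h^{p+1}).
\end{equation}
\end{theorem}

Suppose that $\bm z$ is interior, $A_n/n\to\kappa<\infty$ and $N_n\bar h^{2p+2}=O(1)$, as in \cite{KM}. Then $\lambda=\kappa/(1+\kappa)$ and the remainder in \eqref{bias} is negligible, so \eqref{clt} is the conclusion of \cite[Theorem 4.1]{KM}. The sparse case $A_n/n\to\infty$ corresponds to $\lambda=1$.

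\subsection{Optimality of the conditions}

\begin{theorem}[Counterexamples]\label{thm:sharp}
Let $r>0$ and $s\ge0$. Suppose that Assumptions \ref{as:model}, \ref{as:design}, \ref{as:kernel} and \ref{as:band} hold, that $\lambda<1$, and that $\max_jL_{n,j}/\min_jL_{n,j}$ is bounded.
\begin{itemize}
\item[(i)] If $r>ds>0$, there is a field with $E|e(\bm0)|^q<\infty$ for all $q<q_*$ such that $\bm\Theta_n\stackrel{d}{\to}N(\bm0,v_1\Sigma)$, although $v_2>0$.
\item[(ii)] If $r\le ds$, there is a field with all moments finite such that no subsequence of $\bm\Theta_n$ has a normal limit, degenerate or not.
\end{itemize}
Both fields depend only on $(d,r,s)$ and satisfy Assumption \ref{as:field} with compactly supported $\sigma_e$. They satisfy \eqref{mix} even when $T_1$ and $T_2$ range over sets covered by $b$ unit cubes each.
\end{theorem}

Theorems \ref{thm:clt} and \ref{thm:sharp} together prove that \eqref{sharp} is necessary and sufficient.

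\subsection{Confidence intervals}
We studentize by orthogonal projections of the residuals, following an idea from time series \cite{Mu}. Fix $J\ge1$ and orthonormal weights $\psi_1,\dots,\psi_J$ with $\int\psi_l\Pi=\int\psi_lK\Pi=\bm0$. These exist because the constraints are finite in number. Put
\[
\hat g=\frac1{n_h}\sum_{i=1}^n\psi_1^2(\bm U_i),\qquad
\hat D_l=\frac1{n_h\hat g}\sum_{i=1}^n\psi_l(\bm U_i)\{Y_i-\Pi(\bm U_i)'H\hat{\bm\beta}\}.
\]

\begin{corollary}\label{cor:ci}
In Theorem \ref{thm:clt}, suppose that $v_1+v_2>0$ and $\omega_n\bar h^{p+1}\to0$. Then for $|\bm j|\le p$,
\[
\frac{\bm h^{\bm j}(\hat\beta_{\bm j}-\beta_{\bm j})}{(\Sigma_{\bm j\bm j}J^{-1}\sum_{l=1}^J\hat D_l^2)^{1/2}}
\]
converges in distribution to Student's law with $J$ degrees of freedom.
\end{corollary}

\section{Conclusion}

Under the polynomial bound \eqref{mix}, condition \eqref{sharp} describes exactly when the CLT for LP trend estimators is guaranteed. The inequality $r>ds$ makes separated parts of the window asymptotically independent. The inequality $q\ge q_*$ prevents the variance from being carried by events too rare to occur in the window. We have not treated bounds that grow faster than polynomially in $b$, nor uniform convergence rates.

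\appendix

\section{Proofs of Theorem \ref{thm:clt} and Corollary \ref{cor:ci}}\label{app:A}

Unless stated otherwise, Assumptions \ref{as:field} and \ref{as:mix} hold. We set $q=q_*$ in case (a) and $q=2$ in case (b). Call a Borel function $f$ \emph{admissible} if $|f(x)|\le2|x|$, and put
\[
\bar f(\bm x)=f(e(\bm x))-Ef(e(\bm0)),\qquad I_B(f)=\int_B\bar f,\qquad \tau_M(x)=\max\{-M,\min\{x,M\}\}.
\]
In Sections \ref{sec:sep} and \ref{sec:ui}, the positive constants $C,c$ may change from line to line. They depend only on $d,r,s,C_0$, the law of $e$, and the exponent $\nu$ where it occurs. We use the standard inequality
\begin{equation}\label{covineq}
|\Cov(\xi_1,\xi_2)|\le16\,\bar\alpha(T_1,T_2)\|\xi_1\|_\infty\|\xi_2\|_\infty
\end{equation}
for complex $\mathcal F(T_i)$-measurable $\xi_i$.

\subsection{Integrals over separated sets}\label{sec:sep}

\begin{lemma}\label{lem:translate}
Let $T_1,T_2$ have at most $b$ points each and lie at distance at least $a$. Let $\mathcal E_i\in\mathcal F(T_i)$ and $\pi=P(\mathcal E_1)+P(\mathcal E_2)$. For every integer $k\ge1$,
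\[
P(\mathcal E_1\cap\mathcal E_2)\le\pi^2+4\alpha(a;kb)(\pi+1/k).
\]
\end{lemma}

\begin{proof}
Put $x=P(\mathcal E_1^c\cap\mathcal E_2^c)$ and $y=P(\mathcal E_1^c)P(\mathcal E_2^c)$, so that $x-y=P(\mathcal E_1\cap\mathcal E_2)-P(\mathcal E_1)P(\mathcal E_2)$. We may assume $x>y$, and hence $\pi>0$. Let $j=\min\{k,1+\lfloor1/(2\pi)\rfloor\}$.

For $\bm t\in\R^d$, let $\mathcal G_i$ be the intersection of the translates of $\mathcal E_i^c$ by $\bm t,2\bm t,\dots,j\bm t$. For large $\bm t$, the events $\mathcal G_1,\mathcal G_2$ depend on sets of at most $kb$ points at distance at least $a$. Thus $P(\mathcal G_1\cap\mathcal G_2)-P(\mathcal G_1)P(\mathcal G_2)\le\alpha(a;kb)$. The $j$ translates become independent as $\bm t\to\infty$, since $\alpha(\cdot\,;2kb)$ vanishes at infinity. Therefore $x^j-y^j\le\alpha(a;kb)$.

Since $y\ge1-\pi$, we have $y^{j-1}\ge1-(j-1)\pi\ge1/2$. So $x^j-y^j\ge j(x-y)/2$, and it remains to note that $1/j\le2\pi+1/k$.
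\end{proof}

\begin{lemma}\label{lem:sample}
Let $B_1,B_2$ be boxes of volume at most $N$ at distance at least $a$. Let $I_i=\int_{B_i}w_i\bar f_i$, with $f_i$ admissible and $w_i$ measurable, $|w_i|\le1$. Put $I_\wedge=\min\{|I_1|,|I_2|\}$ and $\pi(y)=P(|I_1|>y)+P(|I_2|>y)$. Let $b,k\ge1$ be integers.
\begin{itemize}
\item[(i)] If $\phi_1,\phi_2:\R\to\mathbb C$ are $1$-Lipschitz and bounded by $\Gamma$, then
\[
|\Cov(\phi_1(I_1),\phi_2(I_2))|\le16\Gamma^2\alpha(a;b)+C\Gamma N/\sqrt b .
\]
\item[(ii)] For $y>0$,
\[
P(I_\wedge>3y)\le C\Big\{\pi(y)^2+\alpha(a;kb)\Big(\pi(y)+\frac1k\Big)+\Big(\frac{N}{y\sqrt b}\Big)^q\Big\}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Draw points $\bm t_{i1},\dots,\bm t_{ib}$ uniformly from $B_i$, all independent of each other and of $e$. Put $\hat I_i=|B_i|b^{-1}\sum_lw_i(\bm t_{il})\bar f_i(\bm t_{il})$. Given $e$, this is an average of i.i.d.\ variables with mean $I_i$. The Marcinkiewicz--Zygmund inequality, applied conditionally, gives
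\begin{equation}\label{mz}
\|\hat I_i-I_i\|_q\le CN/\sqrt b .
\end{equation}

(i) Replacing $I_i$ by $\hat I_i$ costs $C\Gamma N/\sqrt b$. Given the points, \eqref{covineq} bounds the covariance by $16\Gamma^2\alpha(a;b)$. The two conditional means depend on separate samples, so they are uncorrelated.

(ii) Let $P'$ denote probability given the points, and put $\varrho=\sum_iP'(|\hat I_i-I_i|>y)\le2$. By \eqref{mz}, $E\varrho\le C(N/(y\sqrt b))^q$. The events $\mathcal E_i=\{|\hat I_i|>2y\}$ satisfy $P'(\mathcal E_1)+P'(\mathcal E_2)\le\pi(y)+\varrho$. Lemma \ref{lem:translate} gives
\[
P(I_\wedge>3y)\le P'(\mathcal E_1\cap\mathcal E_2)+\varrho\le2\pi(y)^2+4\alpha(a;kb)(\pi(y)+1/k)+9\varrho .
\]
Now take expectations.
\end{proof}

To \emph{halve} a box means to cut it into two equal boxes across a longest side.

\begin{lemma}\label{lem:key}
In case (a) there are $\theta,\theta'>0$, depending only on $d,r,s$, with the following properties. Let $M\ge1$, $N\ge M^{q-2}$ and $\zeta=MN^{-1/(q-2)}\le1$. Let $f_1,f_2$ be admissible with $|f_1|\le M$. Suppose that $V\ge1$ and $EI_B(f_i)^2\le V|B|$ for $i=1,2$ and all boxes with $|B|\le N$.
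\begin{itemize}
\item[(i)] Let $0<\delta<1/2$ and $\nu\ge2$. Let $I_i=I_{B_i}(f_i)$, where $B_1,B_2$ are boxes of volume at most $N$ at distance at least $\delta N^{1/d}$. Then
\[
E\big[I_\wedge^\nu;\,I_\wedge>3\sqrt{VN}/\delta\big]\le C\delta^2(E|I_1|^\nu+E|I_2|^\nu)+C\delta^{-c}N(MN)^{\nu-2}\zeta^\theta .
\]
\item[(ii)] If $B',B''$ are the halves of a box of volume $N$, then $|E[I_{B'}(f_1)I_{B''}(f_2)]|\le CVN\zeta^{\theta'}$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\bar s=\max\{s,1\}$ and $\gamma=r/(d\min\{s,1\})=q/(q-2)$. The condition $r>ds$ says that $\bar s<\gamma$, or equivalently that
\[
\theta:=2-\frac{2q\bar s}{q+2\bar s}>0 .
\]

(i) Let $a=\delta N^{1/d}$. For every integer $b\ge1$ we can choose $k$ so that
\begin{equation}\label{choosek}
\alpha(a;kb)(\pi(y)+1/k)\le C\delta^2\pi(y)+C\delta^{-c}b^{\bar s}N^{-\gamma}.
\end{equation}
If $s\ge1$, take $k=1$ and use \eqref{mix}. If $s<1$, take $k=\lceil\delta^{2/s}a^{d\gamma}/b\rceil$, so that $1/k\le\delta^{-c}bN^{-\gamma}$. When this $k$ equals $1$, the left side of \eqref{choosek} is at most $3/k$. When $k\ge2$, we have $kb\le2\delta^{2/s}a^{d\gamma}$, and \eqref{mix} gives $\alpha(a;kb)\le C\delta^2$. This proves \eqref{choosek}.

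Since $|I_1|\le2MN$, we have $P(I_\wedge>3y)=0$ for $y\ge MN$. For $y<MN$ put $t=yN^{-1-1/(q-2)}\le\zeta$ and $b=\lceil t^{-2q/(q+2\bar s)}\rceil$. Then
\[
b^{\bar s}N^{-\gamma}+\Big(\frac N{y\sqrt b}\Big)^q=N^{-\gamma}(b^{\bar s}+t^{-q}b^{-q/2})\le CN^{-\gamma}t^{\theta-2}=CNy^{-2}t^\theta .
\]
For $y\ge y_0:=\sqrt{VN}/\delta$, Chebyshev's inequality gives $\pi(y)\le2\delta^2$. Hence, by Lemma \ref{lem:sample}(ii),
\[
P(I_\wedge>3y)\le C\delta^2\pi(y)+C\delta^{-c}Ny^{-2}\Big(\frac{\zeta y}{MN}\Big)^\theta1\{y<MN\},\qquad y\ge y_0 .
\]
Insert this in
\begin{equation}\label{layer}
3^{-\nu}E[I_\wedge^\nu;I_\wedge>3y_0]=y_0^\nu P(I_\wedge>3y_0)+\int_{y_0}^\infty\nu y^{\nu-1}P(I_\wedge>3y)dy .
\end{equation}
Since $y_0^\nu\pi(y_0)+\int_{y_0}^\infty\nu y^{\nu-1}\pi(y)dy\le E|I_1|^\nu+E|I_2|^\nu$, claim (i) follows.

(ii) Let $0<\delta<1/2$ and $B_1=B'$. Obtain $B_2$ from $B''$ by deleting the slab of volume $\delta N$ adjacent to $B'$. This slab has thickness at least $\delta N^{1/d}$, and deleting it changes the expectation by at most $VN\sqrt\delta$. Let $I_i$ be as in (i), $I_\vee=\max\{|I_1|,|I_2|\}$ and $\Gamma=3\sqrt{VN}/\delta^2$. Separating the cases $I_\wedge\le\delta I_\vee$ and $I_\wedge>\delta I_\vee$ gives
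\[
|I_1I_2-\tau_\Gamma(I_1)\tau_\Gamma(I_2)|\le I_\wedge I_\vee1\{I_\vee>\Gamma\}\le\delta I_\vee^2+\delta^{-1}I_\wedge^21\{I_\wedge>\delta\Gamma\}.
\]
By (i) with $\nu=2$, the right side has mean at most $C\delta VN+C\delta^{-c}N\zeta^\theta$. Since $EI_i=0$, we also have $|E\tau_\Gamma(I_i)|\le VN/\Gamma\le\delta^2\sqrt{VN}$. Lemma \ref{lem:sample}(i) with $b=\lceil N\delta^{-6}\rceil$ gives
\[
|\Cov(\tau_\Gamma(I_1),\tau_\Gamma(I_2))|\le CVN(\delta^{-c}N^{s-r/d}+\delta).
\]
As $M\ge1$, both $N^{s-r/d}$ and $\zeta^\theta$ are at most $\zeta^{\theta_1}$, where $\theta_1=\min\{\theta,(q-2)(r/d-s)\}$. Altogether,
\[
|E[I_{B'}(f_1)I_{B''}(f_2)]|\le CVN(\sqrt\delta+\delta^{-c}\zeta^{\theta_1}),
\]
with $c$ depending only on $d,r,s$. Take $\delta=\zeta^{\theta_1/(2c)}/4$.
\end{proof}

\subsection{Uniform integrability}\label{sec:ui}

\begin{proposition}\label{prop:ui}
The variables $I_B(\id)^2/|B|$, indexed by all boxes $B$, are uniformly integrable.
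\end{proposition}

\begin{proof}
For $M\ge1$ put $\rho_M=\id-\tau_M$, and write $u_f(B)=EI_B(f)^2/|B|$. If $B$ has sides $l_1,\dots,l_d$, then
\begin{equation}\label{uid}
u_{\id}(B)=\int\sigma_e(\bm x)\prod_j(1-|x_j|/l_j)_+d\bm x\le\|\sigma_e\|_1 .
\end{equation}
It suffices to prove that
\begin{gather}
\lim_{M\to\infty}\sup_Bu_{\rho_M}(B)=0,\label{tail}\\
\sup_B\|I_B(\tau_M)\|_\nu/\sqrt{|B|}<\infty\quad\text{for some $\nu>2$ and every $M\ge1$.}\label{bounded}
\end{gather}

(Step 1) We prove \eqref{tail} in case (a). Put $N_0=M^{q-2}$. Fix $J\ge1$ and $N^*<\infty$, and let $u^*=\sup_{|B|\le N^*}u_{\rho_M}(B)$, which is at most $N^*$. If $|B|\le JN_0$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{small}
u_{\rho_M}(B)\le JM^{q-2}E\rho_M(e(\bm0))^2\le J\epsilon_1(M),\qquad \epsilon_1(M):=E[|e(\bm0)|^q;|e(\bm0)|>M].
\end{equation}
For larger boxes consider
\[
D(B)=u_{\id}(B)-u_{\rho_M}(B)=|B|^{-1}E[I_B(\tau_M)I_B(\id+\rho_M)].
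\]
Let $B',B''$ be the halves of $B$. By stationarity,
\[
|B|\{D(B)-D(B')\}=E[I_{B'}(\tau_M)I_{B''}(\id+\rho_M)]+E[I_{B''}(\tau_M)I_{B'}(\id+\rho_M)].
\]
If $N_0\le|B|\le N^*$, Lemma \ref{lem:key}(ii) applies with $V=1+2\|\sigma_e\|_1+2u^*$. With $\theta_2=\theta'/(q-2)$, it gives
\[
|D(B)-D(B')|\le C(1+u^*)(N_0/|B|)^{\theta_2}.
\]

Now let $JN_0<|B|\le N^*$. Halve $B$ repeatedly, stopping at the first box $B_0$ of volume at most $JN_0$. Summing a geometric series gives $|D(B)-D(B_0)|\le C(1+u^*)J^{-\theta_2}$. Each side of $B_0$ either equals the corresponding side of $B$ or is at least $N_0^{1/d}/2$. So \eqref{uid} gives
\[
|u_{\id}(B)-u_{\id}(B_0)|\le\epsilon_2(M):=\int|\sigma_e(\bm x)|\min\Big\{1,\,2N_0^{-1/d}\sum_j|x_j|\Big\}d\bm x .
\]
Combining these bounds with \eqref{small}, we obtain
\[
u^*\le J\epsilon_1(M)+\epsilon_2(M)+C(1+u^*)J^{-\theta_2}.
\]
Here $C$ does not depend on $M$, $J$ or $N^*$. Take $J$ so large that $CJ^{-\theta_2}\le1/2$, rearrange, and let $N^*\to\infty$. This yields
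\[
\sup_Bu_{\rho_M}(B)\le2\{J\epsilon_1(M)+\epsilon_2(M)+CJ^{-\theta_2}\}.
\]
Letting $M\to\infty$ and then $J\to\infty$ proves \eqref{tail}.

(Step 2) We prove \eqref{tail} in case (b), following \cite{Br92,Br93}. Let $\xi_1,\xi_2$ be standardized functions of the field on two finite sets at distance at least $a$, with correlation $\varrho$. Take $j$ distant translates as in Lemma \ref{lem:translate}. By \eqref{covineq},
\[
\Big|\Big(E\exp\frac{\ii(\xi_1+\xi_2)}{\sqrt j}\Big)^j-\Big(E\exp\frac{\ii\xi_1}{\sqrt j}\,E\exp\frac{\ii\xi_2}{\sqrt j}\Big)^j\Big|\le16\alpha^*(a).
\]
As $j\to\infty$ this becomes $|\exp(-1-\varrho)-\exp(-1)|\le16\alpha^*(a)$. Hence there is $a_0$ such that $|\varrho|\le1/2$ whenever $a\ge a_0$.

Let $\bm x_1,\dots,\bm x_k$ have mutual distances at least $a_0$. For any choice of signs, grouping the terms by sign gives $E(\sum_l\bar f(\bm x_l))^2\le3E(\sum_l\pm\bar f(\bm x_l))^2$. The average of the right side over all signs is $3kE\bar f(\bm0)^2$. Now write
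\[
I_B(f)=\int_{[0,a_0)^d}\ \sum_{\bm y\in(\bm x+a_0\mathbb Z^d)\cap B}\bar f(\bm y)\,d\bm x .
\]
The Cauchy--Schwarz inequality gives $u_f(B)\le3a_0^dE\bar f(\bm0)^2$. Taking $f=\rho_M$ proves \eqref{tail}.

(Step 3) We prove \eqref{bounded}. Fix $M$. By \eqref{uid} and Steps 1 and 2, $V=1+\sup_Bu_{\tau_M}(B)$ is finite. Take $\nu=2+2\theta/(q-2)$ in case (a) and $\nu=3$ in case (b). Let
\[
\Phi=\sup_{|B|\le N^*}\|I_B(\tau_M)\|_\nu/\sqrt{|B|}\le2M\sqrt{N^*}.
\]
Fix $0<\delta<1/2$. Cut a box $B$ of volume $N\le N^*$ across a longest side into a middle slab of volume $\delta N$ and two equal boxes $B_1,B_2$. Put $I_i=I_{B_i}(\tau_M)$. We claim that
\begin{equation}\label{minbound}
\|I_\wedge\|_\nu\le(C\delta^{2/\nu}\Phi+C')\sqrt N\qquad\text{for }N\ge N_1,
\end{equation}
where $C'$ and $N_1$ may depend on $M$ and $\delta$ but not on $N^*$. In case (a) this is Lemma \ref{lem:key}(i), because our choice of $\nu$ makes $N(MN)^{\nu-2}\zeta^\theta=M^{\nu-2+\theta}N^{\nu/2}$. In case (b), choose $N_1$ with $\alpha^*(\delta N_1^{1/d})\le\delta^2$ and let $b,k\to\infty$ in Lemma \ref{lem:sample}(ii). This gives $P(I_\wedge>3y)\le C\delta^2\pi(y)$ for $y\ge\sqrt{VN}/\delta$, and \eqref{layer} proves the claim.

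We have $|I_1+I_2|\le I_\vee+I_\wedge$ and $\|I_\vee\|_\nu\le2^{1/\nu}\Phi\sqrt{N/2}$. The middle slab contributes at most $\Phi\sqrt{\delta N}$. Using the trivial bound for boxes of volume below $N_1$, we get
\[
\Phi\le(2^{1/\nu-1/2}+\sqrt\delta+C\delta^{2/\nu})\Phi+C'+2M\sqrt{N_1}.
\]
For small $\delta$ the coefficient of $\Phi$ is less than one. So $\Phi$ is bounded uniformly in $N^*$.
\end{proof}

\subsection{Weighted integrals}
For bounded measurable $w$ with bounded support, put $G_n(w)=N_n^{-1/2}\int w(\bm x/\bm L_n)e(\bm x)d\bm x$. Integrability of $\sigma_e$ alone gives
\begin{equation}\label{varG}
EG_n(w)^2=\int\sigma_e(\bm x)(w\star w)(\bm x/\bm L_n)d\bm x\le\|\sigma_e\|_1\|w\|_2^2,\qquad EG_n(w)^2\to\|w\|_2^2\int\sigma_e .
\end{equation}

\begin{proposition}\label{prop:G}
If $\min_jL_{n,j}\to\infty$, then $G_n(w)\stackrel{d}{\to}N(0,\|w\|_2^2\int\sigma_e)$.
\end{proposition}

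\begin{proof}
By \eqref{varG} we may assume that $w$ is a linear combination of indicators of boxes. Since $w$ may be multiplied by any constant, it suffices to find the limit of $E\exp(\ii G_n(w))$. Arguing along subsequences, we may assume that $L_{n,1}=\max_jL_{n,j}\ge N_n^{1/d}$. Constants may now depend on $w$.

Cut a cube containing the support of $w$ into $J\ge2$ equal slabs across the first coordinate, and delete the last $J$th part of each slab. Let $w_1,\dots,w_J$ be the restrictions of $w$ to the remaining pieces. Then $\|w_j\|_2^2\le C/J$ and $\|w-\sum_jw_j\|_2^2\le C/J$.

The variables $G_n(w_1+\dots+w_{j-1})$ and $G_n(w_j)$ are integrals over boxes of volume $O(N_n)$ at distance at least $cN_n^{1/d}/J^2$. Apply Lemma \ref{lem:sample}(i) to their complex exponentials, suitably rescaled, with $b=\lceil N_n\log N_n\rceil$. For fixed $J$, this gives
\[
\Big|E\exp\Big(\ii\sum_jG_n(w_j)\Big)-\prod_jE\exp(\ii G_n(w_j))\Big|\le CJ\big\{\alpha(cN_n^{1/d}/J^2;b)+\sqrt{N_n/b}\big\}\to0 .
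\]
Each $w_j$ is a linear combination of a bounded number of indicators of boxes of volume at most $C/J$, with bounded coefficients. By Proposition \ref{prop:ui}, the variables $JG_n(w_j)^2$ are uniformly integrable in $(n,J,j)$. Writing $G_{nj}=G_n(w_j)$, we find that
\[
\sum_j\big|E\exp(\ii G_{nj})-\exp(-EG_{nj}^2/2)\big|\le\sum_j\big\{E\min(G_{nj}^2,|G_{nj}|^3)+(EG_{nj}^2)^2\big\}
\]
tends to $0$ as $J\to\infty$, uniformly in $n$. Let $n\to\infty$ and then $J\to\infty$, and use \eqref{varG}.
\end{proof}

\subsection{From integrals to the estimator}
For a weight $\psi$ put $V_n(\psi)=\omega_nn_h^{-1}\sum_i\psi(\bm U_i)\{Y_i-m(\bm Z_i)\}$. The next lemma does not use Assumption \ref{as:mix}.

\begin{lemma}\label{lem:design}
Suppose that Assumptions \ref{as:model}--\ref{as:field}, \ref{as:kernel} and \ref{as:band} hold and that $\alpha(a;1)\to0$ as $a\to\infty$. Then $V_n(\psi)=O_p(1)$ and
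\begin{equation}\label{factor}
E\exp(\ii V_n(\psi))=\exp\big(-\tfrac12g^2(\bm z)v_1\|\psi\|_2^2\big)\,E\exp\big(\ii\sqrt{1-\lambda}\,g(\bm z)\eta(\bm z)G_n(\psi)\big)+o(1).
\end{equation}
Moreover, \eqref{bias} holds and $\bm\Theta_n=(g(\bm z)S)^{-1}V_n(K\Pi)+o_p(1)$.
\end{lemma}

\begin{proof}
By stationarity we may replace $e(\bm X_i)$ by $e(\bm L_n\circ\bm U_i)$. Let $g_n,\eta_n,\sigma_n$ denote $g,\eta,\sigma_\varepsilon$ evaluated at $\bm z+\bm h\circ\bm u$. They converge to their values at $\bm z$, uniformly on $\{\psi\ne0\}$, and $\bm U_i$ has density $h_1\cdots h_d\,g_n$. Given $e$, the summands $\xi_1,\dots,\xi_n$ of $V_n(\psi)$ are i.i.d., with
\begin{align*}
\mu_n:=nE[\xi_1\mid e]&=\sqrt{1-\lambda_n}\,G_n(\psi g_n\eta_n),\\
nE[\xi_1^2\mid e]&=\lambda_n\int\psi^2g_n\{\eta_n^2\,e^2(\bm L_n\circ\bm u)+\sigma_n^2\}d\bm u .
\end{align*}
By \eqref{varG}, $EV_n(\psi)^2=O(1)$ and $\mu_n=\sqrt{1-\lambda}\,g(\bm z)\eta(\bm z)G_n(\psi)+o_p(1)$. The second line converges in $L^1$ to $g^2(\bm z)v_1\|\psi\|_2^2$. Indeed, after $e^2$ is truncated at a fixed level, its variance tends to zero by \eqref{covineq} and dominated convergence, and the truncation error is uniformly small in $L^1$. With $\xi=|e(\bm0)|+|\varepsilon_1|$, we also have
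\[
nE\min(\xi_1^2,|\xi_1|^3)\le CE[\xi^2\min(1,n_h^{-1/2}\xi)]\to0 .
\]
Taylor expansion therefore gives
\[
E[\exp(\ii V_n(\psi))\mid e]=E[\exp(\ii\xi_1)\mid e]^n=\exp\big(\ii\mu_n-\tfrac12g^2(\bm z)v_1\|\psi\|_2^2\big)+o_p(1).
\]
The remainder is bounded, so taking expectations proves \eqref{factor}.

For any weight $\psi$, the average $n_h^{-1}\sum_i\psi(\bm U_i)$ has variance $O(1/n_h)$, whence
\begin{equation}\label{lln}
\frac1{n_h}\sum_i\psi(\bm U_i)\stackrel{p}{\to}g(\bm z)\int\psi .
\end{equation}
In particular $S_n\stackrel{p}{\to}g(\bm z)S$, and $\bm\Theta_n=S_n^{-1}V_n(K\Pi)$ whenever $S_n$ is invertible. Finally, uniformly for bounded $\bm U_i$,
\begin{equation}\label{taylor}
m(\bm Z_i)-\Pi(\bm U_i)'H\bm\beta=\sum_{|\bm j|=p+1}\frac{\partial^{\bm j}m(\bm z)}{\bm j!}\bm h^{\bm j}\bm U_i^{\bm j}+o(\bar h^{p+1}).
\end{equation}
Together with \eqref{lln}, this gives \eqref{bias}.
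\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
Proposition \ref{prop:G} and Lemma \ref{lem:design} give, for every weight $\psi$,
\begin{equation}\label{Vclt}
V_n(\psi)\stackrel{d}{\to}N\big(0,g^2(\bm z)(v_1+v_2)\|\psi\|_2^2\big).
\end{equation}
Since $V_n$ is linear, the Cram\'er--Wold device proves \eqref{clt}.

For the conditional statement, put $\varphi_n=E[\exp(\ii V_n(\psi))\mid\bm X]$. Let $V_n'$ be built from the same sites and an independent copy $(e',\varepsilon')$ of $(e,\varepsilon)$. Then $E|\varphi_n|^2=E\exp(\ii V_n(\psi)-\ii V_n'(\psi))$. The field $(e-e')/\sqrt2$ has covariance $\sigma_e$ and mixing coefficient at most $2\alpha(a;b)$, because $\bar\alpha$ is subadditive over independent fields \cite[Section 5]{Br05}. Applying \eqref{Vclt} to this field and to $(\varepsilon_i-\varepsilon_i')/\sqrt2$ gives $E|\varphi_n|^2\to|\lim E\varphi_n|^2$. So $\varphi_n$ converges in $L^2$ to $\lim E\varphi_n$. Thus the conditional characteristic function of $V_n(K\Pi)$ converges in probability at every point, and the claim follows.
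\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ci}]
By \eqref{lln}, $\hat g\stackrel{p}{\to}g(\bm z)$ and $n_h^{-1}\sum_i\psi_l(\bm U_i)\Pi(\bm U_i)\stackrel{p}{\to}\bm0$. Also $\omega_nH(\hat{\bm\beta}-\bm\beta)=\bm\Theta_n+o_p(1)=O_p(1)$. Hence \eqref{taylor} gives $\omega_n\hat D_l=V_n(\psi_l)/g(\bm z)+o_p(1)$. By \eqref{Vclt} and orthogonality, these $J$ variables converge jointly with $\bm\Theta_n$. Their limits are independent $N(0,v_1+v_2)$ variables, independent of the limit of $\bm\Theta_n$.
\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}\label{app:B}

Both examples split one covariance function into dyadic scales. Let $Q=[0,1)^d$. Let $\mathcal H$ be the set of the $2^d-1$ Haar functions on $Q$, that is, the tensor products of $1_{[0,1)}$ and $1_{[0,1/2)}-1_{[1/2,1)}$ other than $1_Q$. Define the probability densities
\[
\Lambda_k(\bm x)=2^{-kd}\prod_j(1-2^{-k}|x_j|)_+ .
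\]
We have $1_Q\star1_Q=\Lambda_0$ and $1_Q\star1_Q+\sum_{\chi\in\mathcal H}\chi\star\chi=\Lambda_{-1}$. For $d=1$ this is a direct computation, and the general case follows by taking products.

A \emph{noise} is a linear isometry $\Xi$ from $L^2(\R^d)$ to centered random variables whose law is invariant under translations. Given independent noises $\Xi_{k,\chi}$, define the layers
\[
e_k(\bm x)=2^{-kd/2}\sum_{\chi\in\mathcal H}\Xi_{k,\chi}\big(\chi(2^{-k}\bm x-\cdot)\big),\qquad k\ge1 .
\]
The layer $e_k$ is strictly stationary with covariance $\Lambda_{k-1}-\Lambda_k$. So for $k\ge0$, the series $\sum_{j>k}e_j$ converges in $L^2$ and has covariance $\Lambda_k$. All fields below are continuous in mean square, and we take jointly measurable versions.

Let $T_1,T_2$ be sets at distance at least $a$, each covered by $b$ unit cubes. In bounding $\bar\alpha(T_1,T_2)$ we may assume $a\ge8$. By approximation of events, we may also assume that both sets are finite.

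\subsection{Proof of part (i)}
Let $\gamma=r/(d\min\{s,1\})>1$, so that $q_*=2\gamma/(\gamma-1)$, and put $\mu_k=2^{-kd\gamma}$. Take
\[
\Xi_{k,\chi}(f)=\mu_k^{-1/2}\sum_{\bm y}\pm f(\bm y),
\]
where $\bm y$ runs over a Poisson process of intensity $\mu_k$ and the signs are independent and fair. Let $e=\sum_{k\ge1}e_k$. Then $\sigma_e=\Lambda_0$, so $e$ has variance one and $\int\sigma_e=1$. For a cube $B$ of side $l$,
\begin{equation}\label{hit}
P(e_k\not\equiv0\text{ on }B)\le2^d\mu_k(1+2^{-k}l)^d .
\end{equation}

(Step 1) We check the moments. The variable $|e_k(\bm0)|$ is at most $2^{kd(\gamma-1)/2}$ times a Poisson variable with mean at most $2^d\mu_k$. So for $q\ge2$ we have $\|e_k(\bm0)\|_q\le C2^{kd\{(\gamma-1)/2-\gamma/q\}}$, which is summable when $q<q_*$.

(Step 2) We check the mixing bound. A Poisson point of layer $k$ affects only a half-open cube of side $2^k$. Hence the restrictions of $\sum_{2^k\le a}e_k$ to $T_1$ and $T_2$ are independent. By \eqref{hit}, the other layers vanish on $T_1\cup T_2$ outside an event of probability at most $Cba^{-d\gamma}$. Therefore
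\[
\bar\alpha(T_1,T_2)\le C\min\{1,ba^{-d\gamma}\}\le C(ba^{-d\gamma})^{\min\{s,1\}}\le Ca^{-r}b^s .
\]

(Step 3) We find the limit. Let $w$ be a weight and $k_n=\lfloor(\log_2N_n)/(2d)\rfloor$. Since the $L_{n,j}$ are comparable, $w(\cdot/\bm L_n)$ is supported in a cube of side $CN_n^{1/d}$. By \eqref{hit}, the layers $k>k_n$ vanish there outside an event of probability at most
\[
C\sum_{k>k_n}\mu_k(1+2^{-kd}N_n)\le CN_n^{(1-\gamma)/2}\to0 .
\]
The contribution of the layers $k\le k_n$ to $G_n(w)$ has variance
\[
\int(\Lambda_0-\Lambda_{k_n})(\bm x)(w\star w)(\bm x/\bm L_n)d\bm x\to\|w\|_2^2-\|w\|_2^2=0,
\]
because $2^{k_n}=o(\min_jL_{n,j})$. Thus $G_n(w)\stackrel{p}{\to}0$, and Lemma \ref{lem:design} gives $\bm\Theta_n\stackrel{d}{\to}N(\bm0,v_1\Sigma)$.\qed

\subsection{Proof of part (ii)}
Fix an even integer $\ell\ge\max\{4,2s\}$. Let $\xi$ have the Gauss--Hermite quadrature law with $\ell/2$ nodes. It is bounded, its moments of order less than $\ell$ are those of $N(0,1)$, and its $\ell$th cumulant is nonzero.

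(Step 1) We construct the field. Let $\mathcal P$ consist of the points of a unit-rate Poisson process that have no other point within distance one. The cubes $\bm y+Q$, $\bm y\in\mathcal P$, are disjoint. Mark the Poisson points with independent copies $\xi_{\bm y}$ of $\xi$, and let $W$ be an independent Gaussian white noise. Put
\[
\Xi(f)=W\Big(f-\sum_{\bm y\in\mathcal P}f_{\bm y}1_{\bm y+Q}\Big)+\sum_{\bm y\in\mathcal P}f_{\bm y}\xi_{\bm y},\qquad f_{\bm y}=(1_Q\star f)(\bm y).
\]
Given $\mathcal P$, the terms are independent. The conditional moments of $\Xi(f)$ of order less than $\ell$ are therefore those of $N(0,\|f\|_2^2)$. The $\ell$th differs from the Gaussian one by a fixed nonzero multiple of $\sum_{\bm y}f_{\bm y}^\ell$. Averaging over $\mathcal P$ shows that $\Xi$ is a noise with Gaussian moments below order $\ell$, and that
\begin{equation}\label{cum}
\mathrm{cum}_\ell(\Xi(f))=c_\ell\|1_Q\star f\|_\ell^\ell\quad\text{with }c_\ell\ne0,\qquad E\exp(\Xi(f))\le\exp(C\|f\|_2^2).
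\end{equation}
The last inequality follows from Hoeffding's lemma. Also, $\Xi(f)$ depends only on $W$ and the marked points within distance two of the support of $f$.

Let the $\Xi_{k,\chi}$ be independent copies of $\Xi$, and let $W_0$ be a further independent Gaussian white noise. Define
\[
e(\bm x)=c_0\Big\{W_0(1_{\bm x+Q})+\sum_{k\ge1}\int_{\bm x+Q}e_k\Big\},
\]
where $c_0>0$ makes the variance one. Then $\sigma_e=c_0^2(\Lambda_0+\Lambda_0\star\Lambda_0)$ has compact support.

(Step 2) We check the mixing bound. For $k\ge0$, obtain $e^{(k)}$ from $e$ by using Gaussian white noises in all layers $j>k$. The sum of those layers is then Gaussian with covariance $\Lambda_k$, and each layer $j\le k$ has range of dependence at most $6\cdot2^j$. So the restrictions of $e^{(k)}$ to sets at distance at least $8\cdot2^k$ are independent.

We compare $e^{(k)}$ with $e^{(k-1)}$ on $T=T_1\cup T_2$. Let $(u_i)$ be an orthonormal basis of the span of $\{1_{\bm x+Q}:\bm x\in T\}$. Put $\bm W=(W_0(u_i))_i$ and $\bm F=(\int u_ie_k)_i$, and let $\bm F'$ be the Gaussian counterpart of $\bm F$. The two restrictions to $T$ are the same function of $\bm W+\bm F$ or $\bm W+\bm F'$, respectively, and of the other, independent layers. The mixed moments of $\bm F$ and $\bm F'$ agree below order $\ell$. Writing $|\cdot|_2$ for the Euclidean norm, Bessel's and Jensen's inequalities give
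\[
E|\bm F|_2^\ell\le E\Big(\int_{T+Q}e_k^2\Big)^{\ell/2}\le|T+Q|^{\ell/2}Ee_k(\bm0)^\ell\le C(b2^{-kd})^{\ell/2},
\]
and likewise for $\bm F'$.

Let $\phi$ be the standard normal density of $\bm W$. Expand $\phi(\cdot-\bm t)$ in $\bm t$ up to order $\ell-1$. By rotation invariance, the $\ell$th derivative of $\phi$ in a unit direction has an $L^1$ norm that depends only on $\ell$. So the Taylor remainder has $L^1$ norm at most $C|\bm t|_2^\ell$, in every dimension. The Taylor polynomials have the same expectation at $\bm t=\bm F$ and at $\bm t=\bm F'$. Hence
\[
\|E\phi(\cdot-\bm F)-E\phi(\cdot-\bm F')\|_1\le C(b2^{-kd})^{\ell/2}.
\]
This bounds the total variation distance between the laws of $e^{(k)}$ and $e^{(k-1)}$ on $T$.

Let $k_0$ be the largest integer with $8\cdot2^{k_0}\le a$. We have $e^{(k)}\to e$ in $L^2$ on $T$, and total variation distance is lower semicontinuous under weak convergence. Summing over $k>k_0$ shows that the laws of $e$ and $e^{(k_0)}$ on $T$ are within $C(ba^{-d})^{\ell/2}$. Since $\ell/2\ge s$ and $r\le ds$,
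\[
\bar\alpha(T_1,T_2)\le C\min\{1,(ba^{-d})^{\ell/2}\}\le C(ba^{-d})^s\le Ca^{-r}b^s .
\]

(Step 3) We exclude normal limits. Suppose that $\bm\Theta_n$ has a normal limit along a subsequence. By Lemma \ref{lem:design}, so has $V_n(K)$. Apply \eqref{factor} to the multiples of $K$. Since $\lambda<1$, the characteristic function of $G_n(K)$ converges to the exponential of a polynomial of degree at most two. So $G_n(K)$ also has a normal limit along the subsequence.

Put $w_n(\bm y)=N_n^{-1/2}\int_QK((\bm y-\bm x)/\bm L_n)d\bm x$ and $w_{n,k}=2^{kd/2}w_n(2^k\cdot)$. Then
\[
G_n(K)=c_0\Big\{W_0(w_n)+\sum_{k\ge1}\sum_{\chi\in\mathcal H}\Xi_{k,\chi}(\chi\star w_{n,k})\Big\}
\]
is a sum of independent terms. By \eqref{varG} and \eqref{cum} it is uniformly sub-Gaussian. Its $\ell$th cumulant must therefore tend to zero along the subsequence. This cumulant equals
\[
c_0^\ell c_\ell\sum_{k,\chi}\|1_Q\star(\chi\star w_{n,k})\|_\ell^\ell .
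\]
Take $k_n=\lfloor\log_2L_{n,1}\rfloor$. Along a further subsequence, $2^{-k_n}\bm L_n\to\bm L\in(0,\infty)^d$. Then $w_{n,k_n}\to w:=(\prod_jL_j)^{-1/2}K(\cdot/\bm L)$ in $L^2$, and $w\ne0$ because $S$ is nonsingular. For any $\chi\in\mathcal H$, the functions $1_Q\star(\chi\star w_{n,k_n})$ converge uniformly to $1_Q\star(\chi\star w)$. This limit is nonzero, since its Fourier transform is a product of three nonzero real-analytic functions. So the cumulant stays away from zero, a contradiction.\qed

\end{document}
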